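\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vv}{\mathbf v}
\newcommand{\dd}{\mathsf d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cls}{\operatorname{cls}}

\title{Convergence of Normal Form Power Series\\ for Non-Free Lie Pseudo-Group Actions}
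\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a convergence theorem for normal forms of analytic submanifolds under an arbitrary analytic Lie pseudo-group. It applies at all points satisfying a linear condition that we call tameness. Almost every point of every analytic submanifold is tame, and so is every point where the prolonged action is locally free. This extends the theorem of Olver, Sabzevari, and Valiquette to actions that never become free, to submanifolds with infinite-dimensional isotropy, and to a larger class of cross-sections. In particular, on a dense open subset, any CR-generic real-analytic submanifold of $\C^n$ has a convergent normal form that is attained by a biholomorphism. Examples show that the hypotheses cannot be omitted.
\end{abstract}

\noindent{\bf Keywords}: Lie pseudo-group, normal form power series, isotropy, cross-section, Gr\"obner basis, majorant.

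\smallskip
\noindent{\bf 2020 Mathematics subject classification}: 22F05, 53A55, 58K50, 32V40

\tableofcontents

\section{Introduction}

A \emph{normal form} solves an equivalence problem by singling out preferred members of each equivalence class. For submanifolds under a Lie pseudo-group, one uses the pseudo-group to give prescribed values to as many Taylor coefficients as possible. These normalizations define a cross-section, and the equivariant moving frame method, \cite{OP08,OP09}, carries them out systematically. When the pseudo-group is infinite-dimensional there are infinitely many normalizations, and the resulting power series may diverge.

Chern and Moser, \cite{CM}, proved convergence for Levi nondegenerate real hypersurfaces. At Levi degenerate points there are both divergent normal forms, \cite{Ko}, and convergent ones, \cite{KZ}. In higher codimension, Lamel and Stolovitch, \cite{LS}, proved convergence for Levi nondegenerate submanifolds whose formal normal form satisfies an additional algebraic condition, using the big denominators theorem of \cite{St}.

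The closest predecessor of our work is the theorem of Olver, Sabzevari, and Valiquette, \cite[Section 8.5]{OSV}. They assume that the pseudo-group is transitive on the independent variables, that its prolonged action is eventually \emph{free} on the submanifold, and that the cross-section is \emph{well-posed}. They conclude that the normal form converges whenever the normalization constants define convergent series. To our knowledge this remains the most general theorem of its kind, and the later papers \cite{OV,Sa} invoke it for free actions and for trivial isotropy, respectively. An adaptation to finite-dimensional isotropy is outlined in \cite[Section 11]{OSV}, where general non-free actions and singular submanifolds with infinite-dimensional isotropy are left open.

The purpose of this paper is to treat these cases. Our main result, Theorem \ref{main}, places no restriction on the analytic Lie pseudo-group. It replaces freeness by a condition on the base point, called \emph{tameness}, and well-posedness by a weaker condition on the cross-section, called \emph{dominance}. It has the following consequences.
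\begin{itemize}
\item For \emph{every} analytic Lie pseudo-group and \emph{every} analytic submanifold, the normal form defined by a term ordering converges at almost every point (Corollary \ref{cor-generic}). The submanifold may consist entirely of singular jets, and its isotropy may be infinite-dimensional.
\item The theorem of \cite{OSV} holds with local freeness at a single jet, without transitivity, and for all dominant cross-sections (Corollary \ref{cor-free}).
\item A CR-generic real-analytic submanifold of $\C^n$, of any codimension and however degenerate, is biholomorphic to its normal form at all points of a dense open subset (Corollary \ref{cor-CR}).
\end{itemize}

The argument has four steps. When the action is not free, a pseudo-group parameter may first affect the submanifold at an order higher than its own. Tameness says that this lag is bounded and that certain ranks are locally constant. We show in Section \ref{sec-tame} that it holds generically. Next, in Section \ref{sec-nf}, we adjoin the normalizing transformation to the unknowns, shift its order by the lag, and obtain analytic differential equations from the constant rank theorem. In Section \ref{sec-dom} we derive estimates for their symbols that are uniform in the order. Finally, in Section \ref{sec-conv}, we use the isotropy to normalize the transformation itself, and conclude by the method of majorants.

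The idea of treating the normal form and the restricted transformation as a joint solution of a differential system comes from \cite{OSV}. Systems whose solutions form one pseudo-group orbit go back to Vessiot, \cite{Ve}, and shifted orders to Riquier, \cite{Ri}, and Douglis and Nirenberg, \cite{DN}. Our two analytic lemmas are variants of Grauert's division theorem, \cite{Gr}, and of Riquier's convergence theorem; compare Malgrange's proof of the Cartan--K\"ahler Theorem, \cite{Ma1}. The genericity argument is in the spirit of generic involutivity, \cite{Ma2}, and of the finiteness theorems for differential invariants of non-free actions in \cite{KL}.

\begin{remark}
A single elementary pseudo-group serves as a running example. In Section \ref{sec-ex} we use it, along with two others, to show that the hypotheses cannot be dropped. We also verify them at every point of a Levi nondegenerate hypersurface in $\C^2$.
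\end{remark}

\section{Lie Pseudo-Groups}\label{sec-pg}

We work in the analytic category over $\K=\R$ or $\C$. Let $M$ be a manifold of dimension $m=p+q$, with local coordinates $z=(x,u)\in\K^p\times\K^q$. Multi-indices are exponent vectors. We write $h=O(n)$ if the series $h$ has no terms of degree $<n$ at the base point.

\subsection{Formal Transformations}

Let $\G$ be an analytic Lie pseudo-group on $M$, with the usual regularity conventions, \cite{OP05,OSV}. Thus there is an order $n_\star\geq1$ such that, for $n\geq n_\star$, the $n$-jets of elements of $\G$ form an embedded subbundle $\G^{(n)}$ of the diffeomorphism jet bundle. It is an involutive system, called the \emph{determining equations}, whose solutions are the elements of $\G$. Its prolongation is $\G^{(n+1)}$, which fibers over it with affine fibers.

Linearization at the identity gives an involutive linear system $\g^{(n)}\subset J^nTM$. Each element of the vector bundle $\g^{(n)}$ is the jet of an analytic solution. We denote by $\g_z$ the space of formal solutions at $z$.

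A \emph{formal transformation} is a formal diffeomorphism each of whose finite jets is the jet of an element of $\G$. Two formal submanifolds are \emph{formally equivalent} if a formal transformation maps one to the other. Given a base point $z_0$, let $G_k$ be the group of formal transformations whose $k$-jet at $z_0$ is the identity. For $n\geq k\geq n_\star$, the $n$-jets of $G_k$ form a connected Lie subgroup of a unipotent group, so its exponential map is bijective. Hence
\begin{equation}\label{exp}
G_k=\{\exp\vv \mid \vv\in\g_{z_0},\ \vv=O(k+1)\},\qquad k\geq n_\star.
\end{equation}
We will need the linear form of Chevalley's lemma, \cite{Ch}.

\begin{lemma}\label{chev}
Let $E_1\supset E_2\supset\cdots$ be subspaces of $\g_{z_0}$ defined by linear equations, each involving finitely many Taylor coefficients. Given $k$, for all large $n$ every element of $E_n$ has the same $k$-jet as an element of $\bigcap_i E_i$.
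\end{lemma}

\begin{proof}
Formal vector fields form the dual of the space $V$ spanned by the Taylor coefficient functionals. Write $E_n=A_n^\perp$ for an increasing sequence of subspaces $A_n\subset V$, and let $V_k$ be spanned by the functionals of order $\leq k$. Since linear forms extend from subspaces, the $k$-jets of $E_n$ form the annihilator of $A_n\cap V_k$ in $V_k^*$. The same holds for $\bigcap E_i$ and $\bigcup A_i$. As $V_k$ is finite-dimensional, $A_n\cap V_k$ stabilizes.
\end{proof}

\begin{example}\label{run1}
Our running example is the pseudo-group
\begin{equation}\label{pg}
X=x+c,\qquad Y_1=y_1+g(x),\qquad Y_2=y_2+g'(x),\qquad U=u,
\end{equation}
acting on hypersurfaces $u=f(x,y_1,y_2)$. Its generators are $\vv=c\,\partial_x+\gamma(x)\,\partial_{y_1}+\gamma'(x)\,\partial_{y_2}$.
\end{example}

\subsection{The Cartan--K\"ahler Theorem}

Coordinates are called $\delta$-regular at $z_0$ if the symbol of $\G^{(n_\star)}$ at the identity jet passes Cartan's test for the ordering $z^1\prec\cdots\prec z^m$. This depends only on the coordinate frame at $z_0$, holds for generic frames, and persists at nearby points and under prolongation.

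Fix such coordinates, centered at $z_0$, and let $r\geq n_\star$. Among the derivatives of order $\leq r$ of $\psi-\id$, for $\psi\in\G$, choose fiber coordinates $\omega=(\omega^\beta)$ on $\G^{(r)}$ near the identity jet. We use the following standard statement; see \cite[Section 9.4 and Appendix A.3]{Se} or \cite[Section 3]{OSV}.

\begin{theorem}\label{CK}
There are integers $0\leq k_\beta\leq m$ such that, near the identity $(r+1)$-jet, the determining equations are equivalent to an analytic system
\begin{equation}\label{cartan}
\partial_i\omega^\beta=\Delta^\beta_i\bigl(z,\omega,\{\partial_j\omega^\gamma \mid j\leq\min(i,k_\gamma)\}\bigr),\qquad k_\beta<i\leq m.
\end{equation}
It has a unique analytic solution for any analytic initial data $\omega^\beta(z^1,\ldots,z^{k_\beta},0,\ldots,0)$ with sufficiently small $1$-jets at the origin. The same holds for its linearization at $\omega=0$, with arbitrary analytic data and at any nearby base point.
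\end{theorem}

\begin{definition}
A $p$-dimensional submanifold $S$ is \emph{$\delta$-regular} at $z_0$ if it is given by $u=0$ in some $\delta$-regular coordinates $z=(x,u)$ centered at $z_0$.
\end{definition}

This condition involves only the plane $T_{z_0}S$, and holds for a dense open set of planes. It will not be needed for the convergence of the normal form.

In such coordinates, call the derivatives $\partial_x^J\omega^\beta$ \emph{tangential}, and call them \emph{initial} if $J$ involves only variables $x^i$ with $i\leq k_\beta$. The equations \eqref{cartan} with $i\leq p$ express all tangential derivatives in terms of initial ones. Indeed, their $x$-derivatives express each non-initial $\partial_x^J\omega^\beta$ through tangential derivatives that have lower order, or have the same order and a smaller value of $\sum_i iJ_i-k_\beta$.

\begin{lemma}\label{extend}
Let $S$ be $\delta$-regular at $z_0$, let $r\geq n_\star$, and let $\widehat\psi\in G_{r+1}$. If the derivatives of $\widehat\psi$ of order $\leq r$ have convergent restrictions to $S$, then $\widehat\psi|_S=\psi|_S$ for some $\psi\in\G$.
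\end{lemma}

\begin{proof}
The corresponding formal solution $\widehat\omega$ of \eqref{cartan} is $O(2)$, and $\widehat\omega(x,0)$ converges. Apply Theorem \ref{CK} with the initial data of the analytic function $(x,u)\mapsto\widehat\omega(x,0)$. At the origin, the solution has the same initial derivatives as $\widehat\omega$, and therefore the same tangential derivatives.
\end{proof}

\section{Tame Points}\label{sec-tame}

\subsection{Characteristics and Lag}

Let $S=\{u=f(x)\}$ be an analytic submanifold. Fix an integer $r\geq0$, the \emph{depth}. The choice $r=0$ suffices for the convergence of normal forms, and larger depths serve only to apply Lemma \ref{extend}. To a formal vector field $\vv=\xi\cdot\partial_x+\phi\cdot\partial_u$ at a point of $S$ we associate
\[
Q_\vv=(\phi-f_x\,\xi)|_S,\qquad a_\vv=(\partial_z^A\vv|_S)_{|A|\leq r},\qquad w_\vv=(Q_\vv,a_\vv),
\]
all of which are series in $x$. The first is the \emph{characteristic} of $\vv$. We call $\vv\in\g_z$ a \emph{symmetry} if $Q_\vv=0$.

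Fix a second integer $N\geq0$, the \emph{lag}. For a pair of series $w=(u,a)$, assign the \emph{weight} $|J|$ to the derivatives $\partial^Ju^\alpha$, and the weight $|J|+N$ to $\partial^Ja^\beta$. Let $H_n$ be the space of pairs of homogeneous polynomials of respective degrees $n$ and $n-N$, so that $w=\sum w_n$ with $w_n\in H_n$. We write $w=O[n]$ if $w_i=0$ for all $i<n$. For $z\in S$, set
\[
\dd_n(z)=\operatorname{codim}\{\vv\in\g_z \mid w_\vv=O[n+1]\}.
\]
For large $n$, this is the rank at $z$ of an analytic vector bundle map defined on $\g^{(n+r)}|_S$.

\begin{definition}
A point $z_0\in S$ is \emph{tame} of depth $r$ if there is a lag $N$ such that, for all sufficiently large $n$:
\begin{itemize}
\item[(T1)] $\dd_n$ is constant on a neighborhood of $z_0$ in $S$, which may depend on $n$;
\item[(T2)] for each $\vv\in\g_{z_0}$ with $Q_\vv=O(n)$, there is a symmetry $\vv_0$ with $w_{\vv-\vv_0}=O[n]$.
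\end{itemize}
\end{definition}

The series $Q_\vv$ and $a_\vv$ represent sections of the normal bundle and of $J^rTM|_S$. Tameness is therefore independent of coordinates and invariant under $\G$.

\begin{remark}\label{reduce}
In checking (T2) one may assume that $\vv=O(k)$, for any fixed $k$. This follows from Lemma \ref{chev} with $E_n=\{\vv\mid Q_\vv=O(n)\}$.
\end{remark}

\subsection{Free Actions}

The action is \emph{locally free} at the $n$-jet of $S$ at $z$ if the stabilizer of this jet in $\G^{(n)}$ is discrete. Equivalently,
\begin{equation}\label{free}
\vv\in\g_z,\quad \vv(z)=0,\quad Q_\vv=O(n+1)\qquad\Longrightarrow\qquad \vv=O(n+1).
\end{equation}

\begin{proposition}\label{free-tame}
If \eqref{free} holds at $z_0$ for one $n\geq n_\star$, then $z_0$ is tame of every depth $r$, with lag $N=r$.
\end{proposition}

\begin{proof}
Condition \eqref{free} is the injectivity of a bundle map on $\g^{(n)}|_S$, and so holds near $z_0$. It persists at higher orders, \cite{OP12}, as we briefly recall. Suppose $\vv(z)=0$ and $Q_\vv=O(n+2)$. Then $\vv=\mathbf h+O(n+2)$, where $\mathbf h$ is homogeneous of degree $n+1$ and tangent to the plane $T_zS$. The first derivatives of $\mathbf h$ lie in the symbol of $\g^{(n)}$. Those taken along $T_zS$ are again tangent to this plane, and vanish by \eqref{free}. The remaining ones are then zero on the plane, and vanish for the same reason. Thus $\mathbf h=0$.

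Consequently, for large $n$ and $z$ near $z_0$, we have $w_\vv=O[n+1]$ if and only if $\vv=O(n+1)$. So $\dd_n$ is the fiber dimension of $\g^{(n)}$, proving (T1). In (T2) we may assume $\vv(z_0)=0$, and then $\vv_0=0$ will do.
\end{proof}

\begin{example}\label{run2}
For \eqref{pg} we have $Q_\vv=-(cf_x+\gamma f_{y_1}+\gamma'f_{y_2})$. Take $r=0$. Where $f_{y_2}\neq0$, condition \eqref{free} holds.

If $f_{y_2}\equiv0$ and $f_{y_1}\neq0$, then a function $\gamma$ of order $n+1$ violates \eqref{free}, so the action is never free. With $N=1$, however, $w_\vv=O[n+1]$ means $c=0$ and $\gamma=O(n+1)$. Thus $\dd_n=n+2$, and Remark \ref{reduce} shows that all points are tame.

If $f=f(x)$, then every generator with $c=0$ is a symmetry, and the isotropy is infinite-dimensional. All points are tame, with $N=0$ and $\dd_n=n+3$.
\end{example}

\subsection{Genericity}

\begin{theorem}\label{generic}
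Let $S$ be any analytic submanifold, and let $r\geq0$. Each point of $S$ has a connected neighborhood in which the points that are not tame of depth $r$ lie in a countable union of proper analytic subsets. If $S$ is $\delta$-regular at the given point and $r\geq n_\star$, then one proper analytic subset suffices.
\end{theorem}

\begin{proof}
Shrink $S$ to a connected graph along which the linearized determining equations have analytic coefficients, and let $\mathcal O$ be the integral domain of analytic functions on $S$. Regard each derivative of a component of $w_\vv$ as a linear functional on $\g_z$, depending on $z\in S$. A \emph{relation} is a finite $\mathcal O$-linear combination of these derivatives that vanishes on every $\g_z$. Finite jets are realized by analytic solutions, so the derivatives of a relation are relations.

Rank all derivatives of $a_\vv$ above all derivatives of $Q_\vv$. Within each group, rank by order, then lexicographically, then by component. This is a well-ordering compatible with differentiation. The highest derivative in a nonzero relation is its \emph{leader}, and the derivatives that are never leaders are \emph{parametric}. By Dickson's lemma, there are finitely many relations $P_j$ such that every leader is a derivative of the leader of some $P_j$. Let $\Delta\neq0$ be the product of their leading coefficients, and let $N$ bound the orders of the derivatives of $Q_\vv$ occurring in them.

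With this lag, no term of $P_j$, or of any derivative of $P_j$, has greater weight than its leader. Induction on the ranking gives:
\begin{itemize}
\item[$(*)$] Each derivative is an $\mathcal O[1/\Delta]$-linear combination of parametric derivatives of no greater weight. For a derivative of $Q_\vv$, only derivatives of $Q_\vv$ occur.
\end{itemize}

Any finite set of parametric derivatives is linearly independent on $\g_z$ for $z$ outside a proper analytic subset. Otherwise, by considering minors, it would be dependent over the fraction field of $\mathcal O$, modulo the prolonged linearized determining equations. Clearing denominators would give a relation with a parametric leader.

Let $z_0$ lie outside these countably many subsets, with $\Delta(z_0)\neq0$. By $(*)$, for $z$ near $z_0$ the rank $\dd_n(z)$ is the number of parametric derivatives of weight $\leq n$. This proves (T1). The parametric derivatives are independent on $\g_{z_0}$, so they can be given arbitrary values simultaneously, by the duality used in Lemma \ref{chev}. Given $\vv$ with $Q_\vv=O(n)$, choose $\vv_0$ so that the parametric derivatives of $Q_{\vv_0}$ vanish and those of $a_{\vv_0}$ agree with those of $a_\vv$. Then $(*)$ gives $Q_{\vv_0}=0$ and $w_{\vv-\vv_0}=O[n]$, which is (T2).

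In the $\delta$-regular case, use adapted coordinates and shrink $S$ so that Theorem \ref{CK} applies at each of its points. The initial derivatives of the linearized system \eqref{cartan} are derivatives of $a_\vv$. They are independent at every point of $S$, and they span all derivatives of $w_\vv$ over $\mathcal O$. Given a finite column $\ell$ of parametric derivatives, write $\ell=Ae$, where $e$ is a finite column of initial derivatives. By $(*)$, $e=B\ell'$ on $\{\Delta\neq0\}$, where $\ell'$ is a column of parametric derivatives extending $\ell$. Since $\ell'$ is independent on a dense set, $AB=(I\ \ 0)$. Hence $A$ has full row rank, and $\ell$ is independent, wherever $\Delta\neq0$. All such points are therefore tame.
\end{proof}

\section{Normal Forms}\label{sec-nf}

In this section the base point is the origin, and $S=\{u=f(x)\}$ with $f(0)=0$.

\subsection{Marked Submanifolds}

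A \emph{marking} of a submanifold assigns to each of its points $z$ the $r$-jet at $z$ of a map $\psi\colon M\to M$. We describe a marked graph by a pair $w=(u(x),a(x))$, where $a$ lists the jet coordinates $\partial_z^A(\id-\psi)$, $|A|\leq r$, regarded as independent unknowns. A diffeomorphism $\varphi=(X,U)$ acts by moving the submanifold and replacing $\psi$ by $\psi\circ\varphi^{-1}$. Thus $\varphi\cdot w=(\widetilde u,\widetilde a)$ is determined by
\begin{equation}\label{action}
\widetilde u\bigl(X(x,u(x))\bigr)=U(x,u(x)),\qquad
\widetilde a\bigl(X(x,u(x))\bigr)=\mathcal A\bigl(x,u(x),a(x)\bigr).
\end{equation}
Here $\mathcal A(z,a)$ is affine in $a$, depends analytically on the $r$-jet of $\varphi$ at $z$, and equals $a$ when that jet is the identity.

Let $w^0=(f,0)$ be $S$ marked by the identity map. Then $\varphi\cdot w^0$ records $\varphi(S)$ together with the $r$-jet of $\varphi^{-1}$ along it. The first variation of $w^0$ under the flow of $\vv$, at fixed $x$, is $w_\vv$. Let $\cJ_n$ be the jet space whose coordinates are $x$ and the derivatives of $w$ of weight $\leq n$. Diffeomorphisms act locally on $\cJ_n$.

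\begin{lemma}\label{top}
Let $n>N$ and $h\in H_n$, and consider formal marked graphs through the origin.
\begin{itemize}
\item[(a)] If $\varphi-\id=O(r+2)$ and $w'=w+h+O[n+1]$, then $\varphi\cdot w'=\varphi\cdot w+h+O[n+1]$.
\item[(b)] If $\vv=O(r+2)$ and $w_\vv=h+O[n+1]$, then $\exp(\vv)\cdot w^0=w^0+h+O[n+1]$.
\end{itemize}
Both statements also hold for unmarked graphs, with $r=N=0$ and $Q_\vv$ in place of $w_\vv$.
\end{lemma}

\begin{proof}
(a) The functions $X-x$, $U-u$, and $\mathcal A-a$ vanish to second order at $z=0$, identically in $a$. Replacing $w$ by $w'$ therefore changes $X(x,u(x))$ by $O(n+1)$, and changes the right hand sides of \eqref{action} by $h+O[n+1]$. The claim follows because $x\mapsto X(x,u(x))$ is tangent to the identity.

(b) The prolongation of $\vv$ vanishes at the jet of $w^0$ in $\cJ_{n-1}$. Hence $\exp(\epsilon\vv)\cdot w^0=w^0+h(\epsilon)+O[n+1]$, with $h(\epsilon)\in H_n$ and $h'(0)=h$. By (a), $h(\epsilon)$ is additive in $\epsilon$, so $h(\epsilon)=\epsilon h$.

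For unmarked graphs, omit the second equation of \eqref{action}.
\end{proof}

\subsection{Formal Normal Forms}

For a formal graph $s$ through the origin, let $T_n(s)$ be the space of degree $n$ parts of the characteristics $Q_\vv=O(n)$ along $s$, where $\vv\in\g_0$ and $\vv(0)=0$. It consists of the tangent vectors to the orbit of the $n$-jet of $s$ that project to zero at order $n-1$. Allowing only $\vv=O(k+1)$ gives a subspace $T^k_n(s)$. These fields have finite codimension in $\g_0$, so $T^k_n(s)=T_n(s)$ for all but finitely many $n$. Transformations in $G_1$ preserve $\g_0$ and the lowest order terms of characteristics, so both spaces are constant on $G_1$-orbits.

A \emph{coordinate cross-section} fixes the base point and prescribes
\begin{equation}\label{cs}
\partial^Ju^\alpha(0)=c^\alpha_J,\qquad (\alpha;J)\in\I,
\end{equation}
for some index set $\I$. As in \cite{OSV}, its \emph{cross-section power series} are
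\begin{equation}\label{css}
C^\alpha(x)=\sum_{J\,:\,(\alpha;J)\in\I}\frac{c^\alpha_J}{J!}\,x^J,\qquad \alpha=1,\ldots,q.
\end{equation}
Let $\I_n$ be the set of indices of order $n$ in $\I$. A cross-section has \emph{minimal order} if each of its truncations is a cross-section to the orbits in the corresponding jet space. Comparing orders $n$ and $n-1$ shows that, for $s$ in such a cross-section and $n\geq1$, the derivatives indexed by $\I_n$ are linear coordinates on $T_n(s)$.

The familiar order by order normalization requires no freeness.

\begin{proposition}\label{formal}
Let $k\geq n_\star$, and suppose $\I_n$ gives linear coordinates on $T_n^k(S)$ for every $n$. For any constants $c^\alpha_J$, the orbit $G_k\cdot S$ contains exactly one formal graph satisfying \eqref{cs}.
\end{proposition}

\begin{proof}
There are no conditions at orders $\leq k$. Suppose $\varphi\in G_k$ achieves \eqref{cs} at orders $<n$. By Lemma \ref{top}, replacing $\varphi$ by $\varphi\circ\exp\vv_n$, with $\vv_n$ in
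\[
E_n=\{\vv\in\g_0\mid \vv=O(k+1),\ Q_\vv=O(n)\},
\]
adds an arbitrary element of $T^k_n(S)$ at order $n$ and preserves the lower orders. So we can achieve \eqref{cs} at order $n$. By Lemma \ref{chev}, we may subtract symmetries from the $\vv_n$ so that their orders of vanishing tend to infinity. The infinite composition then defines an element of $G_k$.

Suppose $\varphi_1(S)$ and $\varphi_2(S)$ satisfy \eqref{cs} and agree at orders $<n$. By \eqref{exp}, $\varphi_1^{-1}\circ\varphi_2=\exp\vv$. The $(n-1)$-jet of $\exp(\epsilon\vv)(S)$ is polynomial in $\epsilon$ and constant on the integers, so $Q_\vv=O(n)$. By Lemma \ref{top}, the two graphs differ at order $n$ by an element of $T^k_n(S)$. Its $\I_n$-coordinates vanish, so it is zero.
\end{proof}

To choose $\I$, identify $(\alpha;J)$ with the monomial $t^Je_\alpha\in\K[t_1,\ldots,t_p]^q$, and use the pairing $\langle t^Je_\alpha,u\rangle=\partial^Ju^\alpha(0)$. By a \emph{term ordering} we mean a monomial ordering of $\K[t]$, extended to $\K[t]^q$ by comparing the indices $\alpha$ either first or last. The monomials of degree $n$ that are not leading monomials of elements of $T^k_n(S)^\perp$ give coordinates on $T^k_n(S)$. With this choice of $\I$, and all $c^\alpha_J=0$, we call the graph in Proposition \ref{formal} the \emph{Gr\"obner normal form} of $S$.

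It is a complete invariant of the orbit $G_k\cdot S$. The Gr\"obner normal form of $\varphi(S)$ depends only on the $k$-jet of $\varphi$, so only a finite-dimensional ambiguity remains, as in \cite{CM}.

\subsection{The Normal Form Determining Equations}

Let $\cP=\cP^u\oplus\cP^a$ be the free $\K[t]$-module with one generator for each component of $w=(u,a)$, graded by weight. Its part of weight $n$ is dual to $H_n$. Suppose a formal series $w$ satisfies an equation $F=0$, where $F$ is analytic on $\cJ_n$ near the jet of $w$ at the origin. The \emph{symbol} of this equation is the restriction of $dF$, at that jet, to $H_n$. It is an element of $\cP$ of weight $n$, and total differentiation of $F$ with respect to $x^i$ multiplies it by $t_i$. Define
\[
\Gamma_n=\{h\in H_n\mid w_\vv=h+O[n+1]\text{ for some }\vv\in\g_0\}.
\]

\begin{proposition}\label{eqs}
Suppose the origin is tame of depth $r$, with lag $N$. There is an $n_0>N$ such that the following hold for $n\geq n_0$.
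\begin{itemize}
\item[(a)] For each $\widehat\varphi\in G_{r+1}$ and $\sigma\in\Gamma_n^\perp$, the series $\widehat\varphi\cdot w^0$ satisfies an analytic equation with symbol $\sigma$.
\item[(b)] The space $\Sigma=\bigoplus_{n\geq n_0}\Gamma_n^\perp$ is a submodule of $\cP$.
\item[(c)] The projection $(u,a)\mapsto u$ maps $\Gamma_n$ onto $T_n(S)$. For each $h$ in its kernel there is a symmetry $\vv$ with $w_\vv=h+O[n+1]$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $n_0>\max(N,n_\star)$ so that (T1) and (T2) hold for $n\geq n_0$.

(a) Consider the analytic map
\[
\Theta_n\colon\G^{(n+r)}|_S\longrightarrow\cJ_n,\qquad j_z^{n+r}\varphi\longmapsto\text{the jet of $\varphi\cdot w^0$ at $\varphi(z)$},
\]
defined on jets with source $z\in S$ whose $1$-jet is close to the identity jet at the origin. At the identity jet over $z$, the image of $d\Theta_n$ is the direct sum of two spaces. One is the $p$-dimensional tangent space to the prolonged graph of $w^0$. The other consists of the vectors with $dx=0$ given by the jets of the $w_\vv$, $\vv\in\g_z$. So the rank is $p+\dd_n(z)$, and for $z=0$ the image meets $H_n$ in $\Gamma_n$.

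Left composition with $\varphi\in\G$ is a local diffeomorphism of $\G^{(n+r)}|_S$, and $\Theta_n$ intertwines it with the action of $\varphi$ on $\cJ_n$. The rank is therefore $p+\dd_n(z)$ at every jet with source $z$. By (T1) and the constant rank theorem, $\Theta_n$ maps a neighborhood of $j_0^{n+r}\widehat\varphi$ onto an analytic submanifold $\mathcal N_n\subset\cJ_n$. By Lemma \ref{top}(a), a transformation with this jet acts as the identity on $H_n$. Hence the tangent space to $\mathcal N_n$ at the jet of $\widehat\varphi\cdot w^0$ also meets $H_n$ in $\Gamma_n$. It follows that $\sigma$ extends to a conormal vector of $\mathcal N_n$, which is the differential of an analytic function $F$ vanishing on $\mathcal N_n$.

For each $i\geq n+r$, choose $\varphi_i\in\G$ with the same $i$-jet as $\widehat\varphi$. Then $\varphi_i\cdot w^0$ solves $F=0$ near the origin. These solutions agree with $\widehat\varphi\cdot w^0$ to arbitrarily high order, so the latter is a formal solution.

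(b) Every point of $\mathcal N_{n+1}$ near the base jet is a jet of some $\varphi\cdot w^0$, with $\varphi\in\G$, and this marked graph solves $F=0$. So the total derivatives of $F$ vanish on $\mathcal N_{n+1}$, and $t_i\sigma\in\Gamma_{n+1}^\perp$.

(c) Since $n>N$, the condition $w_\vv=O[n]$ forces $\vv(0)=0$. Thus $\Gamma_n$ projects into $T_n(S)$, and it projects onto it by (T2). If $w_\vv=h+O[n+1]$ with $h$ in the kernel, then $Q_\vv=O(n+1)$, and (T2) at order $n+1$ provides the required symmetry.
\end{proof}

\section{Dominant Cross-Sections}\label{sec-dom}

Given $\lambda\in\R^p$ and $\tau>1$, put $\rho=(\tau^{\lambda_1},\ldots,\tau^{\lambda_p})$. On homogeneous elements of a graded free $\K[t]$-module, and on homogeneous tuples of polynomials in $x$, we use the dual norms
\[
\Bigl\|\sum c^\alpha_J\,t^Je_\alpha\Bigr\|=\sum|c^\alpha_J|\,\rho^J,\qquad
\|h\|=\max_{\alpha,J}\ \rho^{-J}\,|\partial^Jh^\alpha(0)|.
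\]
For an index set $\I$, the seminorm $\|h\|_\I$ is the same maximum taken over $(\alpha;J)\in\I$. Given finitely many homogeneous module elements $\sigma_j$, we write
\[
\|h\|_\sigma=\max_j\|\sigma_j(\partial)h\|.
\]
From now on, constants $C$ may depend on $\tau$, but never on the degree.

\begin{lemma}\label{division}
Assign to $t^Je_\alpha$ the height $\lambda\cdot J+\mu_\alpha$, where $\mu_\alpha\in\R$. Suppose each $\sigma_j$ contains a monomial $m_j$ strictly higher than its other monomials, and let $\B$ be the set of monomials divisible by no $m_j$. For all large $\tau$ there is a constant $C$ such that every homogeneous $P$ has a homogeneous decomposition
\begin{equation}\label{div}
P=\sum A_j\sigma_j+R,\qquad R\in\operatorname{span}\B,\qquad \sum\|A_j\|+\|R\|\leq C\|P\|.
\end{equation}
Consequently, every homogeneous $h$ satisfies
\begin{equation}\label{est}
\|h\|\leq C\bigl(\|h\|_\sigma+\|h\|_\B\bigr).
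\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $\sigma_j=m_j-r_j$. Let $\|\cdot\|'$ be the equivalent $\ell^1$ norm in which each monomial has size $\tau^{\rm height}$. For large $\tau$ we have $\|r_j\|'\leq\frac12\|m_j\|'$. Distribute the monomials of $P$ to write $P=\sum B_jm_j+R_0$, with $R_0\in\operatorname{span}\B$ and $\sum\|B_j\|\,\|m_j\|'+\|R_0\|'=\|P\|'$. Then
\[
P=\sum B_j\sigma_j+R_0+P_1,\qquad P_1=\sum B_jr_j,\qquad \|P_1\|'\leq\tfrac12\|P\|'.
\]
Iterating and summing the geometric series proves \eqref{div}. To obtain \eqref{est}, take $P$ to be a monomial and pair with $h$.
\end{proof}

\begin{definition}
An index set $\I$, or a cross-section with this index set, is \emph{dominant} for the formal graph $s$ if there is a $\lambda\in\R^p$, with rationally independent entries, having the following property. For each sufficiently large $\tau$ there is a constant $C$ such that
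\begin{equation}\label{dom}
\|Q\|\leq C\|Q\|_\I\qquad\text{for all large $n$ and all }Q\in T_n(s).
\end{equation}
\end{definition}

Dominance is preserved by enlarging $\I$, and by changing finitely many of its elements. In particular, it allows partial normal forms in which finitely many parameters are left unnormalized.

The \emph{class} $\cls b$ of a nonconstant monomial $b=t^Je_\alpha$ is the least $i$ with $J_i\neq0$. Its \emph{Pommaret cone} consists of its multiples by monomials in $t_1,\ldots,t_{\cls b}$. We say that $\I$ has a \emph{Rees decomposition} if, for some $n$, its part of order $\geq n$ is the disjoint union of the cones of the elements of $\I_n$. The same then holds for all larger $n$. The well-posed cross-sections of \cite[Section 8.4]{OSV} have minimal order and a Rees decomposition.

\begin{theorem}\label{criteria}
Let $s$ be formally equivalent to an analytic submanifold at a tame point. Then $\I$ is dominant for $s$ in each of the following cases.
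\begin{itemize}
\item[(a)] For some term ordering and all large $n$, the set $\I_n$ consists of the monomials of degree $n$ that are not leading monomials of $T_n(s)^\perp$.
\item[(b)] For all large $n$, the set $\I_n$ gives coordinates on $T_n(s)$, and $\I$ has a Rees decomposition.
\end{itemize}
In particular, well-posed cross-sections are dominant.
\end{theorem}

\begin{proof}
After moving the analytic submanifold $S$ by an element of $\G$, we have $s\in G_1\cdot S$, and so $T_n(s)=T_n(S)$. By Proposition \ref{eqs}, for large $n_0$ the space
\[
\Upsilon=\bigoplus_{n\geq n_0}T_n(s)^\perp=\Sigma\cap\cP^u
\]
is a submodule. Take $n_0$ so large that the hypotheses hold from order $n_0$ on.

(a) Let $\sigma_j$ be a homogeneous Gr\"obner basis of $\Upsilon$. Any finite set of strict comparisons in a monomial ordering is realized by a linear form $J\mapsto\lambda\cdot J$; see \cite[Chapter 1]{Stu}. Such $\lambda$ form an open set, so we can take the entries rationally independent. Put $\mu_\alpha=\kappa\alpha$, with $\kappa>0$ large if the indices $\alpha$ are compared first, and small if they are compared last. The leading monomial of each $\sigma_j$ is then its highest. Since $\|Q\|_\sigma=0$ on $T_n(s)$, the estimate \eqref{est} gives \eqref{dom}.

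(b) Let $\cP'$ be the free module with generators $e_b$ of degree $n_0$, for $b\in\I_{n_0}$, and map it to $\cP^u$ by $e_b\mapsto b$. The monomials of $\I_{n_0+1}$ span the degree $n_0+1$ part of $\cP^u/\Upsilon$. So for each $j>\cls b$ there is an element
\[
\sigma_{j,b}=t_je_b-\sum_{b'}\ \sum_{i\leq\cls b'}c^{\,i,b'}_{j,b}\,t_ie_{b'}
\]
that maps into $\Upsilon$. Choose rationally independent $\lambda_1<\cdots<\lambda_p$, and set $\mu_b=-\lambda_{\cls b}$. Then $t_je_b$ has positive height, while the other monomials of $\sigma_{j,b}$ have height $\leq0$. Lemma \ref{division} applies in $\cP'$, and its remainders map into the span of $\I$.

Modulo $\Upsilon$, each of the finitely many monomials of degree $n_0$ is a combination of the $b$. Hence any monomial $P\in\cP^u$ of degree $\geq n_0$ is congruent to the image of an element of $\cP'$ of norm $\leq C\|P\|$. By \eqref{div}, it is congruent to some $R\in\operatorname{span}\I$ with $\|R\|\leq C\|P\|$. Pairing with $Q\in T_n(s)$ gives \eqref{dom}.
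\end{proof}

\section{Convergence of the Normal Form Power Series}\label{sec-conv}

We begin with a convergence criterion of Riquier type. Since a formal solution is given in advance, no involutivity is needed.

\begin{lemma}\label{majorant}
Let $w=\sum w_n$ be a formal solution of finitely many analytic equations $F_j=0$, with symbols $\sigma_j$. Suppose that, for some $\rho$ and constants $C,R$,
\begin{equation}\label{apriori}
\|w_n\|\leq C\|w_n\|_\sigma+R^n\,n!\qquad\text{for all large }n.
\end{equation}
Then $w$ converges.
\end{lemma}

\begin{proof}
Replace each $F_j$ by all its total derivatives of a suitable order, so that all equations have the same weight $k>N$. For $n\geq k$, this changes $\|w_n\|_\sigma$ by a bounded factor.

Write $\ll$ for coefficientwise majorization, and let $\theta=\sum\rho_ix^i$. A homogeneous polynomial $P$ of degree $\nu$ satisfies $P\ll c\,\theta^\nu$ if and only if $\|P\|\leq c\,\nu!$. Set
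\[
Y(\theta)=\sum_{\nu\geq1}y_\nu\theta^\nu,\qquad y_\nu=\frac{\|w_{k+\nu}\|}{\nu!}.
\]
For each derivative of weight $k-i$, where $0\leq i\leq k$, let $\eta^\alpha_J=\partial^Jw^\alpha(x)-\partial^Jw^\alpha(0)$. Its part of degree $\nu\geq1$ is $\partial^Jw^\alpha_{k-i+\nu}$, which is majorized by $\rho^Jy_{\nu-i}\,\theta^\nu$ when $\nu>i$. Thus, for some constant $c$,
\begin{equation}\label{eta}
\eta^\alpha_J\ll cY\quad\text{in weight }k,\qquad
\eta^\alpha_J\ll c\,(\theta+\cdots+\theta^k)(1+Y)\quad\text{in weight}<k.
\end{equation}

Write $F_j=0$ as $L_j(\eta)=K_j(x,\eta)$, where $L_j$ is the linear form in the variables of weight $k$ given by the symbol. Then $K_j$ is analytic, vanishes at the origin, and has no linear terms in these variables. Substitute \eqref{eta} and $x^i\ll\theta/\rho_i$ into the series obtained by taking absolute values of the coefficients of the $K_j$. This gives $K_j(x,\eta(x))\ll\Phi(\theta,Y(\theta))$, where $\Phi$ is convergent, has nonnegative coefficients, and satisfies $\Phi(0,0)=\Phi_Y(0,0)=0$.

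The part of degree $\nu$ of $L_j(\eta)$ is $\sigma_j(\partial)w_{k+\nu}$. So \eqref{apriori} yields
\[
Y\ll C\,\Phi(\theta,Y)+B(\theta),
\]
where $B$ is a convergent series with nonnegative coefficients and $B(0)=0$. It absorbs the terms $R^{k+\nu}(k+\nu)!/\nu!$ and finitely many of the $y_\nu$. By the Implicit Function Theorem, the equation $Y^*=C\,\Phi(\theta,Y^*)+B$ has an analytic solution with $Y^*(0)=0$. The coefficient of $\theta^\nu$ in $\Phi(\theta,Y)$ is a polynomial in $y_1,\ldots,y_{\nu-1}$ with nonnegative coefficients, so $Y\ll Y^*$ by induction. By \eqref{eta} with $J=0$, the series $w$ converges.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\G$ be an analytic Lie pseudo-group, let $S$ be an analytic submanifold, and let $z_0\in S$ be tame of depth $r\geq0$. Let $s=\{u=u(x)\}$ be a formal graph that is formally equivalent to $(S,z_0)$ and lies in the cross-section \eqref{cs}. Suppose that $\I$ is dominant for $s$ and that the cross-section power series \eqref{css} converge. Then:
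\begin{itemize}
\item[(a)] The normal form power series $u(x)$ converges.
\item[(b)] The formal equivalence can be chosen so that its restriction to $S$ converges.
\item[(c)] If, in addition, $S$ is $\delta$-regular at $z_0$ and $r\geq n_\star$, then an analytic transformation in $\G$ maps $(S,z_0)$ to $s$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: Reduction.} Write $s=\widehat\varphi(S)$, with coordinates centered at the base point of $s$, and fix $k\geq\max(r+1,n_\star)$. Replace $S$ by its image under an element of $\G$ having the same $k$-jet as $\widehat\varphi$. This preserves the hypotheses. Now $S$ is a graph through the origin, $\widehat\varphi\in G_k$, and $T_n(s)=T_n(S)$. Let $\Gamma_n$ and $\Sigma$ be as in Proposition \ref{eqs}.

\emph{Step 2: A basis for the symbols.} Let $\lambda$ be given by the dominance of $\I$. Order the monomials of $\cP$ by weight. Within a weight, place those of $\cP^a$ above those of $\cP^u$, then compare $\lambda\cdot J$, and finally compare the component indices. Since the $\lambda_i$ are rationally independent, this is a total ordering, and it is compatible with multiplication.

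Let $\sigma_j$ be a finite homogeneous Gr\"obner basis of $\Sigma$. Take $\mu_\alpha$ to be a small positive multiple of $\alpha$, plus a large constant for the generators of $\cP^a$. Then the leading monomial of each $\sigma_j$ is its highest. Fix $\tau$ so large that both \eqref{est} and \eqref{dom} hold.

Split the set of non-leading monomials as $\B=\B^u\cup\B^a$. For large $n$, those of weight $n$ are linear coordinates on $\Gamma_n$. A homogeneous element of $\Sigma$ whose leading monomial is in $\cP^u$ lies entirely in $\cP^u$. So an element of $\Gamma_n$ with vanishing $\B^u$-coordinates has zero $u$-component. By Proposition \ref{eqs}(c), there are therefore symmetries $\vv$ with $w_\vv=O[n]$ whose $\B^a$-coordinates of weight $n$ are arbitrary.

\emph{Step 3: Normalization of the isotropy.} Apply Lemma \ref{chev} to
\[
E_n=\{\vv\in\g_0\mid Q_\vv=0,\ w_\vv=O[n]\}.
\]
Subtracting fields with $w_\vv=0$, we can take the symmetries of Step 2 to be $O(k_n+1)$, where $k_n\to\infty$. Choose $n_1\geq n_0$ so that $k_n\geq k$ for $n\geq n_1$.

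For $n=n_1,n_1+1,\ldots$ in turn, replace $\widehat\varphi$ by $\widehat\varphi\circ\exp\vv_n$, where $\vv_n$ is such a symmetry. By Lemma \ref{top}, we can choose $\vv_n$ to cancel the $\B^a$-coordinates of weight $n$ of $\widehat\varphi\cdot w^0$, without changing lower weights. These compositions converge formally in $G_k$, and each of them maps $S$ to $s$. We may thus assume that
\[
w=\widehat\varphi\cdot w^0=\sum w_n,\qquad w_n=(u_n,a_n),
\]
has vanishing $\B^a$-coordinates in all large weights. Its first component is still $u(x)$.

\emph{Step 4: The estimate.} For large $n$, let $h=(Q,b)\in\Gamma_n$ have the same $\B$-coordinates as $w_n$. Then $\|h\|_\sigma=0$, and the $\B^a$-coordinates of $h$ vanish. Applying \eqref{est} to $w_n-h$ and to $h$ gives
\[
\|w_n-h\|\leq C\|w_n\|_\sigma,\qquad \|h\|\leq C\|h\|_\B\leq C\|Q\|.
\]
Since $Q\in T_n(s)$, dominance gives
\[
\|Q\|\leq C\|Q\|_\I\leq C\bigl(\|u_n\|_\I+\|w_n-h\|\bigr).
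\]
Therefore $\|w_n\|\leq C\bigl(\|w_n\|_\sigma+\|u_n\|_\I\bigr)$. The Cauchy estimates for \eqref{css} now imply \eqref{apriori}.

\emph{Step 5: Conclusion.} By Proposition \ref{eqs}(a), $w$ satisfies analytic equations with symbols $\sigma_j$. Lemma \ref{majorant} shows that $w$ converges. Its first component gives (a). Its second component shows that $\widehat\varphi^{-1}$ and its derivatives of order $\leq r$ converge along $s$. Inverting the resulting analytic diffeomorphism $s\to S$ gives (b). Finally, $s$ and $S$ have the same tangent plane at the origin, so (c) follows from Lemma \ref{extend} applied to $s$ and $\widehat\varphi^{-1}$.
\end{proof}

Our first corollary contains the theorem of \cite{OSV}.

\begin{corollary}\label{cor-free}
Suppose $\G$ acts locally freely at the $n$-jet of $S$ at $z_0$, for one $n\geq n_\star$. Then every normal form of $(S,z_0)$ relative to a dominant cross-section with convergent cross-section power series converges, and is attained by an element of $\G$. This applies, in particular, to well-posed cross-sections.
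\end{corollary}

\begin{proof}
Convergence follows from Proposition \ref{free-tame} and Theorems \ref{criteria} and \ref{main}. Take $k\geq n$ in the preceding proof, and choose new coordinates in which $s=\{u=0\}$. Then $\widehat\psi=\widehat\varphi^{-1}$ is a formal solution of $\G^{(n)}$, its $n$-jet is the identity, and $\widehat\psi(x,0)$ converges.

By \eqref{free}, an element of the symbol of $\g^{(n)}$ is determined by its restriction to $u=0$. So each derivative of order $n$ involving $u$, minus a suitable combination of pure $x$-derivatives, is the symbol of a determining equation. Apply Lemma \ref{division} in $m$ variables, with $\mu=0$, and with $\lambda_i=0$ for the $x$-variables and $\lambda_i=1$ for the $u$-variables. In degrees $\geq n$, the set $\B$ contains only pure $x$-derivatives. Hence \eqref{est} gives \eqref{apriori} for $\widehat\psi$, which converges by Lemma \ref{majorant}.
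\end{proof}

The second corollary assumes nothing about the pseudo-group or the submanifold.

\begin{corollary}\label{cor-generic}
Let $\G$ be any analytic Lie pseudo-group and $S$ any analytic submanifold. There is a set $E\subset S$, locally contained in a countable union of proper analytic subsets and hence of measure zero, with the following property. At each point of $S\setminus E$, the Gr\"obner normal form converges, for every coordinate system in which $S$ is a graph, every term ordering, and every $k\geq n_\star$.

Near a point where $S$ is $\delta$-regular, $E$ can be taken inside a single proper analytic subset, outside of which these normal forms are attained by elements of $\G$.
\end{corollary}

\begin{proof}
Let $E$ be the set of points that are not tame of depth $n_\star$. Since $T_n^k=T_n$ for large $n$, the result follows from Theorems \ref{generic}, \ref{criteria}(a), and \ref{main}.
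\end{proof}

A real submanifold $S\subset\C^n$ is \emph{CR-generic} if $T_zS+\mathrm i\,T_zS=\C^n$ at each point.

\begin{corollary}\label{cor-CR}
Let $S\subset\C^n$ be a CR-generic real-analytic submanifold. At all points of a dense open subset of $S$, its Gr\"obner normal forms under the biholomorphic pseudo-group converge and are attained by local biholomorphisms.
\end{corollary}

\begin{proof}
Each $T_zS$ contains a totally real $n$-plane. Choose a frame whose first $n$ vectors span this plane and whose first $p$ vectors span $T_zS$. A holomorphic polynomial is freely and uniquely determined by its restriction to the totally real plane. So the first $n$ Cartan characters of the Cauchy--Riemann equations equal $2n$, the others vanish, and the prolonged symbol has dimension $2n(1+\cdots+n)$. This is Cartan's test. Thus $S$ is everywhere $\delta$-regular, and Corollary \ref{cor-generic} applies.
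\end{proof}

\section{Additional Examples}\label{sec-ex}

The first three examples show that tameness, dominance, and the $\delta$-regularity in part (c) cannot be removed from Theorem \ref{main}. They adapt three classical sources of divergence: Euler's series, small divisors in the Goursat problem, and Kovalevskaya's example.

\begin{example}[Tameness]\label{euler}
For the running example \eqref{pg}, let $S$ be given by
\[
u=(1+y_1)(y_1-x^2y_2-x^2).
\]
The divergent series $g(x)=\sum_{n\geq2}(n-1)!\,x^n$ solves $g-x^2g'=x^2$. Substituting $y_1+g$ and $y_2+g'$ for $y_1$ and $y_2$ shows that, at the origin, $S$ is formally equivalent to
\[
s\colon\quad u=\bigl(1+y_1+g(x)\bigr)(y_1-x^2y_2).
\]
For a generator vanishing at the origin, the lowest order term of $Q_\vv$ along $s$ is that of $-\gamma$. Hence $T_n(s)$ is spanned by $x^n$ for $n\geq2$. The normalizations $\partial_x^nu(0)=0$, $n\geq2$, are thus of minimal order, form a single Pommaret cone, and are dominant. The graph $s$ satisfies them, yet it diverges. So the origin is not tame, and the exceptional set in Corollary \ref{cor-generic} cannot be dispensed with.

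Here the action is transitive on the independent variables, and only the identity fixes both the origin and $S$ formally. Trivial formal isotropy is therefore no substitute for freeness.
\end{example}

\begin{example}[Dominance]
Choose $\vartheta$ with $\vartheta/\pi$ irrational and $\liminf|\sin n\vartheta|^{1/n}=0$. The pseudo-group
\[
X=x+c_1,\qquad Y=y+c_2,\qquad U=u+\operatorname{Re}h(x+e^{\mathrm i\vartheta}y),\qquad h\text{ holomorphic},
\]
acts freely on jets of surfaces $u=u(x,y)$. Since $\sin n\vartheta\neq0$, the conditions $u(x,0)=0$ and $u(0,y)=y/(1-y)$ define a cross-section of minimal order with convergent power series. The normal form of the plane $u=0$ is
\[
u=\sum_{n\geq1}\frac{\operatorname{Im}(x+e^{\mathrm i\vartheta}y)^n}{\sin n\vartheta}.
\]
Its coefficient of $x^{n-1}y$ is $n\sin\vartheta/\sin n\vartheta$, so it diverges. See \cite{Le} for another way in which the choice of initial conditions can cause divergence.
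\end{example}

\begin{example}[$\delta$-regularity]
Let $X=x+c$, $Y=y$, $U=u+g(x,y)$, where $g_y=g_{xx}$, act on the curve $S=\{y=0,\ u=x/(1-x)\}$. Consider a generator $c\,\partial_x+\gamma(x,y)\,\partial_u$, any depth $r$, and the lag $N=2r$. For large $n$, the condition $w_\vv=O[n+1]$ means $c=0$ and $\gamma(x,0)=O(n+1)$. Together with Remark \ref{reduce}, this shows that every point is tame.

At the origin, $S$ has the convergent normal form $y=u=0$. But any normalizing transformation has $\partial_y^ng(0,0)=-(2n)!$ for $n\geq1$, and so diverges. Thus (a) and (b) hold, while the conclusion of (c) fails.
\end{example}

Our last example shows how to verify tameness at a prescribed point when the lag is positive. Its conclusion is due to Chern and Moser, \cite{CM}; see also \cite{LS} and \cite[Section 10]{OSV}.

\begin{example}[Hypersurfaces in $\C^2$]
In this example, $z$ and $w=u+\mathrm iv$ are complex coordinates. Let $S$ be a Levi nondegenerate real-analytic hypersurface. The formal theory in \cite{CM} gives, at each point, normal forms $v=z\bar z+\sum F_{jk}(u)z^j\bar z^k$ in which $F_{jk}=0$ whenever
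\begin{equation}\label{CMI}
\min(j,k)\leq1\qquad\text{or}\qquad j,k\in\{2,3\}.
\end{equation}
Truncating the formal transformation, we can write $S$ at any point as $v=F=z\bar z+O(6)$, in analytic coordinates and with the ordinary degree. The $n$-jet of $(z,w)\mapsto(z+\epsilon z^n,w)$ fixes the $n$-jet of $S$, so the freeness condition \eqref{free} fails at every order.

We complexify, replacing $\bar z$ by $\zeta$ and writing $\widetilde w=u-\mathrm iv$. The generators are
\[
\vv=f(z,w)\,\partial_z+g(z,w)\,\partial_w+\widetilde f(\zeta,\widetilde w)\,\partial_\zeta+\widetilde g(\zeta,\widetilde w)\,\partial_{\widetilde w},
\]
and $\vv$ and $\vv|_S$ vanish to the same order. If $\vv=O(d)$, then $Q_\vv=L\vv+O(d+5)$, where
\[
L\vv=\Bigl(\frac{g-\widetilde g}{2\mathrm i}-\zeta f-z\widetilde f\Bigr)\Big|_{v=z\zeta}.
\]
The operator $L$ maps each monomial field into one of the spaces
\[
V_{k,l}=\operatorname{span}\{z^k(z\zeta)^ju^{l-j}\mid0\leq j\leq l\},
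\]
or into its counterpart with $z$ and $\zeta$ exchanged. The displayed monomials have the distinct degrees $k+l+j$.

Put $\chi=\widetilde w/w=(u-\mathrm iz\zeta)/(u+\mathrm iz\zeta)$. The monomial fields that map into $V_{k,l}$, and the span of their images divided by $z^kw^l$, are as follows:
\[
\begin{array}{c|l|l}
k\geq2 & g=z^kw^l,\ \ f=z^{k+1}w^{l-1} & 1,\ \chi\\
k=1 & g=zw^l,\ \ f=z^2w^{l-1},\ \ \widetilde f=\widetilde w^{\,l} & 1,\ \chi,\ \chi^l\\
k=0 & g=w^l,\ \ f=zw^{l-1},\ \ \widetilde g=\widetilde w^{\,l},\ \ \widetilde f=\zeta\widetilde w^{\,l-1} & 1,\ \chi,\ \chi^{l-1},\ \chi^l
\end{array}
\]
We only need $k+l\geq3$; when $l=0$, only $g=z^k$ occurs. The powers of $\chi$ in each row are then distinct, so their Wronskian at $\chi=1$ is nonzero. The lowest order terms of the images in $V_{k,l}$ are therefore exactly the monomials with $j\leq1$, $j\leq2$, and $j\leq3$, respectively.

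It follows that if $\vv$ has order exactly $d\geq3$, then $L\vv$ has order at most $d+3$, and $Q_\vv$ has the same lowest order term. Take $r=0$ and $N=3$. Then (T2) holds by Remark \ref{reduce}. The subspace defining $\dd_n$ is $\{\vv=O(n-2),\ L\vv=O(n+1)\}$, which does not depend on $F$. So $\dd_n$ is constant on the real points. These form a uniqueness set in the complexification, so this value is the maximal rank, and (T1) follows.

The same computation applies to the formal normal form $s$. It shows that, for large $n$, the space $T_n(s)$ is spanned by the monomials $z^j\zeta^ku^l$ of degree $n$ satisfying \eqref{CMI}. Hence \eqref{dom} holds with $C=1$, and Theorem \ref{main} gives convergence at every point. No distinction between umbilic and non-umbilic points, or according to the isotropy, is needed.
\end{example}

\section{Final Comments}

We have shown that convergence of normal forms depends neither on freeness nor on the size of the isotropy. For any analytic Lie pseudo-group and any analytic submanifold, a dominant cross-section with convergent data can produce a divergent normal form only at the non-tame points, and these form a set of measure zero.

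Tameness is a sufficient condition, and we make no assertion at the points where it fails. Example \ref{euler} shows that some further hypothesis is needed there. In particular, Corollary \ref{cor-CR} does not decide convergence at a prescribed degenerate point, as \cite{KZ} does, and it concerns a different normal form from that of \cite{LS}. It would be interesting to combine the lag with the big denominators of \cite{St}, so as to reach points where (T1) fails, such as CR singularities and zeros of vector fields.

\end{document}
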